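\documentclass[12pt]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}

\begin{document}

\title{Even cycles and long cycles in degree $3$-critical graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Narins, Pokrovskiy, and Szab\'o constructed arbitrarily large degree $3$-critical graphs that miss a fixed odd cycle length, and asked whether an even length can be missed as well. We prove that it cannot when at most two vertices have degree greater than $3$, a class that contains all of their examples. The unrestricted question remains open. For arbitrary degree $3$-critical graphs we give a structure theorem, find cycles of all lengths up to the diameter, and determine the smallest possible circumference up to an additive constant.
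\end{abstract}

\section{Introduction}

A graph on $n$ vertices is \emph{degree $3$-critical} if it has $2n-2$ edges and none of its proper induced subgraphs has minimum degree at least $3$. Erd\H{o}s, Faudree, Gy\'arf\'as, and Schelp~\cite{EFGS} found cycles of lengths $3$, $4$, and $5$ in all such graphs with $n\geq5$. They conjectured that every fixed length appears once $n$ is large.

Narins, Pokrovskiy, and Szab\'o~\cite{NPS} confirmed this for length $6$ and refuted it for every odd length from $23$ on. A \emph{$1$-$3$ tree} is a tree whose degrees are all $1$ or $3$. Their counterexamples consist of such a tree and two adjacent vertices joined to all of its leaves. They left the even lengths open.

\begin{problem}[{\cite[Problem 6.1]{NPS}}]\label{prob}
Let $k\geq2$. Must every sufficiently large degree $3$-critical graph contain a cycle of length $2k$?
\end{problem}

Di Braccio, Katsamaktsis, Ma, Malekshahian, and Zhao~\cite{DKMMZ} later proved that there are always $\Omega(\log n)$ distinct cycle lengths, a result that does not locate them. They also built $1$-$3$ trees with only $O(N^{0.91})$ leaf-leaf path lengths below $N$. This might suggest that a well-chosen tree could avoid an even cycle length too. Our main result rules this out for every tree and every way of attaching the two extra vertices.

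\begin{theorem}\label{even}
Let $k\geq2$ and let $G$ be a degree $3$-critical graph on $n\geq16^k$ vertices, at most two of which have degree greater than $3$. Then $G$ contains a cycle of length $2k$.
\end{theorem}

By~\cite{NPS}, the statement fails for odd lengths. An exponential bound on $n$ is also needed, because Bollob\'as and Brightwell~\cite{BB} constructed graphs of this kind with circumference $4\log_2n+O(1)$.

When at most one vertex has large degree, the original conjecture holds in full.

\begin{theorem}\label{diam}
A degree $3$-critical graph $G$ on $n$ vertices contains cycles of all lengths from $3$ to $\operatorname{diam}(G)+1$. If all but one of its vertices have degree at most $D$, then it contains cycles of all lengths from $3$ to $\log_Dn$.
\end{theorem}

Theorems~\ref{even} and~\ref{diam} fall short of solving Problem~\ref{prob}. The next theorem describes the graphs that remain. A graph is \emph{maximal $2$-degenerate} if it arises from a single edge by repeatedly adding a vertex of degree $2$.

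\begin{theorem}\label{structure}
A graph $G$ other than a wheel is degree $3$-critical if and only if the following hold.
\begin{enumerate}[(i)]
\item The minimum degree is $3$, and every vertex has a neighbour of degree $3$.
\item Each component $T$ of the subgraph induced by the vertices of degree $3$ is a tree, and $G-T$ is maximal $2$-degenerate.
\end{enumerate}
\end{theorem}

Thus the shape used in~\cite{NPS} is universal, once the extra edge is allowed to be any maximal $2$-degenerate graph. We apply this to long cycles. Bollob\'as and Brightwell~\cite{BB} proved that the circumference is at least $4\log_2n-O(\log\log n)$. We close the gap between this bound and their construction.

\begin{theorem}\label{long}
Every degree $3$-critical graph on $n$ vertices has a cycle of length at least $4\log_2n-O(1)$.
\end{theorem}

Section~\ref{s:even} contains the proof of Theorem~\ref{even}, and Section~\ref{s:diam} that of Theorem~\ref{diam}. Theorems~\ref{structure} and~\ref{long} are proved in Section~\ref{s:long}, and Section~\ref{s:end} discusses what is left of Problem~\ref{prob}. We use the following facts from~\cite{EFGS}; see also~\cite[Lemmas 4.2 and 4.3]{NPS}.

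\begin{lemma}\label{basic}
Let $G$ be degree $3$-critical. Its minimum degree is $3$, and a proper induced subgraph on $r\geq2$ vertices has at most $2r-3$ edges. The vertices can be ordered $x_1,\dots,x_n$ so that $x_1$ has three later neighbours, each of $x_2,\dots,x_{n-2}$ has two, and $x_{n-1}$ has one.
\end{lemma}

\section{Even cycles}\label{s:even}

In a tree with coloured leaves, call a leaf-leaf path \emph{bichromatic} if its ends have different colours. We deduce Theorem~\ref{even} from the following statement.

\begin{theorem}\label{tree}
Let $k\geq2$ and let $S$ be a $1$-$3$ tree of radius at least $4k$. Colour its leaves with two colours so that leaves at distance $2$ are coloured differently. Then $S$ contains two vertex-disjoint bichromatic paths of total length $2k$.
\end{theorem}

One of the two paths is long and brings the total near $2k$. The other is chosen from a family whose lengths decrease by at most $2$ at a time. This family can change parity and so step over the value we need. We show that a change of parity always overshoots by at least some odd number $s$, and that one end of the long path can be placed where it can be shortened by exactly $s$.

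Until Theorem~\ref{tree} is proved, we suppose that $S$ is a counterexample. We write $d$ for distance in $S$, and ``leaf'' means a leaf of $S$.

\subsection{Branches and ladders}

Deleting an edge splits $S$ into two \emph{opposite branches}, each rooted at an end of that edge. A branch is \emph{trivial} if it is a single leaf. Each vertex of a branch $B$, together with its descendants, forms a \emph{sub-branch} of $B$. A nontrivial branch has two \emph{children}, the sub-branches rooted at the children of its root.

A leaf of a nontrivial branch is \emph{paired} if its sibling is a leaf. A deepest leaf is always paired. A leaf-leaf path that ends at a paired leaf can be made bichromatic, without changing its length, by exchanging that leaf for its sibling if necessary.

Let $\delta(B)$ be the least depth of a leaf in $B$. If $B$ is nontrivial, with children $B'$ and $B''$, we define:
\begin{itemize}
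\item $t(B)$, the least depth of a paired leaf in $B$;
\item $j(B)=|\delta(B')-\delta(B'')|$, the \emph{jump} of $B$;
\item $F(B)$, the set of lengths of bichromatic paths in $B$;
\item $r(B)$, the largest $r$ such that each integer $h\in[2,r]$ satisfies $h\in F(B)$ or $\{h-1,h+1\}\subseteq F(B)$.
\end{itemize}
Note that $2\in F(B)$. The next lemma is a coloured relative of~\cite[Lemma 3.1]{NPS}.

\begin{lemma}\label{ladder}
Every nontrivial branch $B$ has a paired leaf $z$, at some depth $a$, and a sequence $\tau_0=0,\tau_1,\dots,\tau_a=a+\delta(B)$ such that, for $1\leq l\leq a$,
\[
\tau_l\in F(B)\qquad\text{and}\qquad\tau_{l-1}=\tau_l-2+j_l .
\]
Here $j_l$ is the jump of a sub-branch of $B$, and $j_a=j(B)$. Moreover $r(B)\geq\max_l\tau_l$. In particular, $r(B)\geq t(B)+1$ and $r(B)\geq2\delta(B)$.
\end{lemma}

\begin{proof}
Starting from $B$, repeatedly pass to a child with the larger value of $\delta$, breaking ties arbitrarily. This gives branches $B=B_a,B_{a-1},\dots,B_0=\{z\}$. Both children of $B_1$ have $\delta=0$, so $z$ is paired. Put $\tau_l=l+\delta(B_l)$.

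For $l\geq1$, the child of $B_l$ other than $B_{l-1}$ contains a leaf of depth $\delta(B_l)$ in $B_l$. This leaf is at distance $\tau_l$ from $z$, so $\tau_l\in F(B)$. The recursion follows from $\delta(B_{l-1})=\delta(B_l)-1+j(B_l)$.

Finally, let $2\leq h\leq\max_l\tau_l$ and take the least $l$ with $\tau_l\geq h$. Since $\tau_l\leq\tau_{l-1}+2$, either $\tau_l=h$, or $\tau_l=h+1$ and $\tau_{l-1}=h-1$.
\end{proof}

We call this sequence a \emph{ladder} of $B$, and $z$ its \emph{foot}.

\begin{lemma}\label{sums}
Let $B$ and $B'$ be nontrivial branches.
\begin{enumerate}[(i)]
\item If $c<c'\leq r(B)+1$ are elements of $F(B)$ of different parity, then $F(B)$ contains two consecutive integers in $[c,c']$.
\item If $B$ and $B'$ are disjoint and $c,c+1\in F(B)$ with $c\leq2k-2$, then $r(B')<2k-c-1$.
\item There are no three pairwise disjoint nontrivial branches with $r\geq k$.
\end{enumerate}
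\end{lemma}

\begin{proof}
For (i), take a closest pair of elements of $F(B)\cap[c,c']$ of different parity. No element of $F(B)$ lies between them, so the definition of $r(B)$ forces them to be consecutive.

For (ii), the case $c=2k-2$ is impossible because $2\in F(B')$. Otherwise $h=2k-c-1\geq2$. If $r(B')\geq h$, then $F(B')$ contains $h$ or $h+1$, and so $2k\in F(B)+F(B')$.

For (iii), each of the three sets $F$ would contain $k$ or both $k-1$ and $k+1$. Two of them would satisfy the same alternative, and $2k$ would lie in their sum.
\end{proof}

\subsection{The smallest odd jump}

A branch $B$ is \emph{admissible} if some path of length $2k$ starts at its root and has no other vertex in $B$. Sub-branches of admissible branches are admissible. Let $s$ be the smallest odd jump of an admissible branch, with $s=\infty$ if there is none. Put
\[
\Gamma=\{0,2,4,\dots\}\cup\{s,s+2,s+4,\dots\},\qquad Q=2k+\Gamma,
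\]
omitting the second part of $\Gamma$ when $s=\infty$. The set $\Gamma$ is closed under addition, and
\begin{equation}\label{exit}
h\in Q\ \text{ and }\ h-2\notin Q\quad\Longrightarrow\quad h\in\{2k,\,2k+s\}.
\end{equation}

Call a branch \emph{regular} if the jumps of all its nontrivial sub-branches lie in $\Gamma$. Admissible branches are regular. Passing from a branch $B$ to one of its children changes $\delta$ by $-1$ or by $j(B)-1$. Therefore
\begin{equation}\label{depth}
\text{every leaf of a regular branch $B$ has depth in }\delta(B)+\Gamma .
\end{equation}

We next fix a branch $A$ with root $v$, and leaves $p,q\in A$.

If $s<\infty$, let $A$ be an admissible branch with $j(A)=s$. Its children have $\delta$-values $m$ and $m-s$ for some $m\geq s$, and we choose $A$ with $m$ as small as possible. Take $q$ and $p$ at depths $m+1$ and $m+1-s$. We record that
\begin{equation}\label{three}
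\text{if two leaves are at distance $3$, then }s=m=1 .
\end{equation}
Indeed, let $v_1$ and $v_2$ be the neighbours of these leaves. A path of length $4k$ from $v_1$ leaves the edge $v_1v_2$ at one of its ends. That end is the root of an admissible branch whose children have $\delta$-values $0$ and $1$.

If $s=\infty$, consider the midpoint of a path of length $4k$. It is the root of two admissible branches which together contain every leaf and which have a leaf in common. By~\eqref{depth}, all distances between leaves are even. Hence all jumps are even and every branch is regular. In this case let $A$ be any branch with exactly two leaves, let $p=q$ be one of them, and put $m=0$.

In both cases let $W$ be the branch opposite to $A$. Call a paired leaf $z$ of $W$ \emph{late} if $d(q,z)\in Q$, and \emph{early} otherwise. If $d(v,z)\geq2k-1$, then $z$ is late. Indeed, for finite $s$ we have $d(q,z)\geq2k+m\geq2k+s$, and for $s=\infty$ the distance $d(q,z)$ is even and at least $2k$. In particular, a deepest leaf of $W$ is late.

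\begin{claim}\label{descent}
Let $z'$ be early, and let $\tau_0=0,\tau_1,\dots,\tau_b$ satisfy $\tau_{l-1}\in\tau_l-2+\Gamma$. Suppose that each $\tau_l$ with $l\geq1$ is the length of a bichromatic path in $W$ that avoids the path from $v$ to $z'$. Then $d(q,z')+\tau_b\notin Q$.
\end{claim}

\begin{proof}
Put $h_l=d(q,z')+\tau_l$, so that $h_0\notin Q$. If $h_b\in Q$, there is some $l\geq1$ with $h_l\in Q$ and $h_{l-1}\notin Q$. Since $Q+\Gamma\subseteq Q$, we have $h_l-2\notin Q$. By~\eqref{exit}, either $d(q,z')+\tau_l=2k$ or $d(p,z')+\tau_l=2k$. As $z'$ is paired, this gives two disjoint bichromatic paths of total length $2k$, a contradiction.
\end{proof}

\begin{claim}\label{late}
Every paired leaf of $W$ is late.
\end{claim}

\begin{proof}
Suppose that there is an early leaf. We find an early leaf $z'$ and a sequence as in Claim~\ref{descent} for which
\[
d(q,z')+\tau_b-d(q,z)\in\Gamma
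\]
for some late leaf $z$. Then $d(q,z')+\tau_b\in Q$, which is a contradiction.

First suppose that $W$ is regular. Among the nontrivial sub-branches of $W$ whose paired leaves are all late, choose a maximal one, $B$. It exists because $W$ has a late leaf, and $B\neq W$. By maximality, the sibling $B'$ of $B$ contains an early leaf $z'$, say at depth $g$ in $B'$. Take a ladder of $B$ with foot $z$. By~\eqref{depth},
\[
d(q,z')+\tau_a-d(q,z)=g+\delta(B)\in\delta(B')+\delta(B)+\Gamma .
\]
The sum $\delta(B')+\delta(B)$ exceeds the jump of their parent by a non-negative even number. So it lies in $\Gamma$, as required.

Now suppose that $W$ is not regular. Then $3\leq s<\infty$, and $W$ is not admissible. A path $v=u_0,u_1,\dots,u_{4k}$ must therefore run into $W$. For $0\leq i\leq2k$, let $A_i$ be the branch with root $u_i$ that avoids $u_{i+1}$. For $i\geq1$ its children are $A_{i-1}$ and a sub-branch $B_i$ of $W$. All these branches are admissible, and hence regular.

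Every early leaf lies in some $B_i$ with $i\leq2k-2$. Let $i'$ be the largest index for which $B_{i'}$ contains an early leaf $z'$, and let $g$ be the depth of $z'$ in $B_{i'}$. Let $B_i$ be the first nontrivial branch with $i>i'$. By~\eqref{three}, $i$ is $i'+1$ or $i'+2$. Take a ladder of $B_i$. Its foot $z$ is late.

If $i=i'+1$, then
\[
d(q,z')+\tau_a-d(q,z)=g+\delta(B_i)-1 .
\]
Both $g+2$ and $\delta(B_i)+1$ are depths of leaves in $A_i$. By~\eqref{depth}, the displayed number lies in $2\delta(A_i)-4+\Gamma$. Both children of $A_i$ are nontrivial, so $\delta(A_i)\geq2$ and the number lies in $\Gamma$.

If $i=i'+2$, then $B_{i-1}$ is a leaf and $\delta(A_{i-1})=1$. The path from this leaf to $z$ has length $a+3$ and avoids the path from $v$ to $z'$. Extend the ladder by $\tau_{a+1}=a+3$. This is allowed, since $\tau_a=\tau_{a+1}-2+j(A_i)$. Now
\[
d(q,z')+\tau_{a+1}-d(q,z)=g+1 .
\]
The leaf $z'$ has depth $g+2$ in $A_{i-1}$, so $g+1\in\Gamma$ by~\eqref{depth}.
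\end{proof}

\begin{proof}[Proof of Theorem~\ref{tree}]
By Claim~\ref{late} and Lemma~\ref{ladder},
\begin{equation}\label{deep}
t(W)\geq2k-m-2\qquad\text{and}\qquad r(W)\geq2k-m-1 .
\end{equation}
If $s=\infty$, then $m=0$ and $F(W)$ consists of even numbers, so $2k-2\in F(W)$. Since $2\in F(A)$, this is a contradiction. Assume therefore that $s<\infty$.

The foot of a ladder of $A$ has depth $a\geq m+1$. The last two terms of the ladder are $a+m-1$ and $a+m+1-s$. They have different parity and are both at least $m+1$. By Lemma~\ref{sums}(i), there are $c,c+1\in F(A)$ with $m+1\leq c<r(A)$. If $c\leq2k-2$, then Lemma~\ref{sums}(ii) contradicts~\eqref{deep}. Hence $r(A)\geq2k$.

Apply Lemma~\ref{sums}(ii) with the roles of $A$ and $W$ exchanged. It shows that $F(W)$ contains no two consecutive integers in $[2,2k-1]$. Since $2\in F(W)$, part (i) now shows that
\[
F(W)\text{ contains every even }h\text{ with }2\leq h\leq\min\{r(W),\,2k-2\}.
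\]
As $2\in F(A)$, we must have $r(W)\leq2k-3$. Thus $k\geq3$ and, by~\eqref{deep}, $m\geq2$. By~\eqref{three}, no two leaves are at distance $3$. So $3\notin F(A)$, and therefore $4\in F(A)$. This forces $r(W)\leq2k-5$, and so $m\geq4$.

We finish by finding three disjoint branches with $r\geq k$, contrary to Lemma~\ref{sums}(iii). Let $A'$ be the child of $A$ with $\delta(A')=m$.
\begin{itemize}
\item If $m\leq k-3$, then $t(W)\geq k+1$. No two leaves are at distance $3$, so $W$ or one of its children has two nontrivial children. These have $t\geq k-1$, and hence $r\geq k$. Take them together with $A$.
\item If $k-2\leq m\leq k-1$, then $r(W)\geq k$. Both children of $A'$ have $r\geq2(m-1)\geq m+2\geq k$. Take them together with $W$.
\item If $m\geq k$, then all four grandchildren of $A'$ have $r\geq2(m-2)\geq m\geq k$.\qedhere
\end{itemize}
\end{proof}

\subsection{From trees to graphs}

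\begin{proof}[Proof of Theorem~\ref{even}]
Suppose first that no two vertices of degree greater than $3$ are adjacent. Then $G$ has no proper subgraph of minimum degree at least $3$, whether induced or not. By~\cite[Theorem 1.4]{NPS}, a graph with this property and $2n-2$ edges contains cycles of all lengths from $3$ to $n$.

Otherwise, let $x$ and $y$ be the two adjacent vertices of degree greater than $3$, and put $T=G-x-y$. From $2n-2=1+3(n-2)-e(T)$ we get $e(T)=|T|-1$, so some component $T'$ of $T$ is a tree. Together with $x$ and $y$, it spans $2(|T'|+2)-2$ edges. By Lemma~\ref{basic}, $T'=T$.

Form a tree $S$ from $T$ by replacing each edge from $T$ to $x$ or $y$ with a pendant edge, whose new leaf is coloured $x$ or $y$ accordingly. Then $S$ is a $1$-$3$ tree with $n$ leaves, and leaves at distance $2$ have different colours. A $1$-$3$ tree of radius less than $4k$ has at most $3\cdot2^{4k-2}<16^k$ leaves, so Theorem~\ref{tree} applies. The two paths it provides are internally disjoint paths from $x$ to $y$ in $G$, and they form a cycle of length $2k$.
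\end{proof}

The same argument gives a statement in which criticality plays no role.

\begin{corollary}
Let $k\geq2$ and let $G$ have minimum degree at least $3$. If deleting two vertices of $G$ leaves a forest that contains a path of length $8k$, then $G$ has a cycle of length $2k$.
\end{corollary}

\begin{proof}
Attach coloured leaves to the forest as above, and extend the path to a leaf-leaf path. Keep one further edge at each of its inner vertices. Moving away from the path, keep two children of each non-leaf vertex that is reached. The result satisfies the hypotheses of Theorem~\ref{tree}.
\end{proof}

\section{Graphs with all short cycles}\label{s:diam}

Order a degree $3$-critical graph $G$ as in Lemma~\ref{basic} and direct its edges forwards, ignoring one edge at $x_1$. The last three vertices form a triangle $K$. A \emph{fork} at $v\notin K$ is a pair of directed paths from $v$ to $K$ which share only $v$ and meet $K$ only at their ends. Let $\mu(v)$ be the least total length of a fork at $v$.

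\begin{lemma}\label{fork}
Every $v\notin K$ has a fork. If $\mu(v)>2$, then $v$ has an out-neighbour $u\notin K$ with $\mu(u)\geq\mu(v)-2$.
\end{lemma}

\begin{proof}
We use backward induction along the ordering. Let $u$ and $u'$ be the out-neighbours of $v$. If both lie in $K$, then $\mu(v)=2$. If only $u'$ does, then one path of a shortest fork at $u$ avoids $u'$, and so $\mu(v)\leq\mu(u)+1$.

Otherwise take shortest forks $(X,Y)$ at $u$ and $(X',Y')$ at $u'$. They intersect, since $|K|=3$. Let $b$ be their earliest common vertex, say on $Y$ and $Y'$. By symmetry, we may assume that $Y'$ reaches $b$ in no more steps than $Y$ does. Then $b\neq u$. One path from $v$ goes to $u$ and follows $X$. A second goes to $u'$, follows $Y'$ to $b$, and continues along $Y$. By the choice of $b$, these two paths form a fork, and its length is at most $\mu(u)+2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{diam}]
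Let $M$ be the maximum of $\mu$. Iterating Lemma~\ref{fork} gives a sequence of values of $\mu$ which runs from $M$ to $2$ and never drops by more than $2$. A fork of length $h$ closes through $K$ into cycles of lengths $h+1$ and $h+2$. So $G$ has cycles of all lengths from $3$ to $M+2$.

Every vertex is within distance $M/2$ of $K$, whence $\operatorname{diam}(G)\leq M+1$. Now suppose that every vertex except $x$ has degree at most $D$, where necessarily $D\geq3$. Each vertex other than $x$ reaches $K$ by a path of length less than $M$ that avoids $x$. Hence $n\leq1+3(1+D+\dots+D^{M-1})\leq D^{M+1}$.
\end{proof}

\section{Structure and long cycles}\label{s:long}

A graph on $r\geq2$ vertices is maximal $2$-degenerate precisely when it has $2r-3$ edges and no subgraph of minimum degree at least $3$. If $r\geq3$, such a graph is $2$-connected and has a vertex of degree $2$, and deleting any such vertex leaves a maximal $2$-degenerate graph. We call the components of the subgraph induced by the vertices of degree $3$ the \emph{pieces} of $G$.

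\begin{proof}[Proof of Theorem~\ref{structure}]
Let $G$ be degree $3$-critical. For each $v$, the graph $G-v$ has a vertex of degree at most $2$. This vertex is a neighbour of $v$ of degree $3$, which proves (i).

Let $T$ be a piece. Exactly $3|T|-e(T)$ edges meet $T$, so
\[
e(G-T)=2|G-T|-2-\bigl(|T|-e(T)\bigr).
\]
If $G-T$ is empty, then $G=K_4$. If it is a single vertex, then $e(T)=|T|$ and $T$ has minimum degree at least $2$, so $T$ is a cycle. In both cases $G$ is a wheel. Otherwise Lemma~\ref{basic} gives $e(T)<|T|$. Thus $T$ is a tree and $e(G-T)=2|G-T|-3$, which proves (ii).

Conversely, (i) and (ii) give $e(G)=2|G|-2$. Suppose that an induced subgraph of minimum degree at least $3$ misses a vertex $v$. It then misses a neighbour of $v$ of degree $3$, and hence the whole piece $T$ containing that neighbour. This is impossible, as $G-T$ is maximal $2$-degenerate.
\end{proof}

For Theorem~\ref{long}, we show that one large piece yields a long cycle, and that many small pieces do so too. In the next two lemmas $G$ is degree $3$-critical and not a wheel.

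\begin{lemma}\label{onepiece}
If $G$ has a piece with $t$ vertices, then it has a cycle of length at least $4\log_2t-O(1)$.
\end{lemma}

\begin{proof}
Let $T$ be the piece. Replace each edge leaving $T$ by a pendant edge, and colour the new leaf with the end of the original edge in $G-T$. This gives a $1$-$3$ tree $S$ with $t+2$ leaves, in which leaves at distance $2$ have different colours. Choose a bichromatic longest path $P$ in $S$, and let $\ell$ be its length.

The branch hanging from the $i$th inner vertex of $P$ has at most $2^{\min\{i,\ell-i\}-1}$ leaves. Let $B$ be such a branch with the most leaves, say $\sigma$, and put $\rho=\ell-2\log_2\sigma\geq0$. The branches with $\min\{i,\ell-i\}\leq\log_2\sigma$ have at most $2\sigma$ leaves in total, and there are at most $\rho+1$ other branches. Thus $t\leq(\rho+3)\sigma$.

If $\sigma=1$, close $P$ into a cycle by a path in $G-T$. Otherwise, a longest path $P'$ in $B$ has length at least $2\log_2\sigma-3$, because $B$ has maximum degree at most $3$. We may take $P'$ to start at a deepest leaf of $B$, and hence to be bichromatic. The graph $G-T$ is a single edge or is $2$-connected. By Menger's theorem it has two disjoint, possibly trivial, paths from the end colours of $P$ to those of $P'$. These join $P$ and $P'$ into a cycle. In either case the cycle has length at least
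\[
\ell+2\log_2\sigma-3\ \geq\ 4\log_2t+\rho-4\log_2(\rho+3)-3\ \geq\ 4\log_2t-O(1).\qedhere
\]
\end{proof}

\begin{lemma}\label{manypieces}
All but at most two pieces of $G$ can be divided into four families so that, for each nonempty family $\mathcal F$, there is a cycle of length at least $\sum_{T\in\mathcal F}\log_2(|T|+1)$.
\end{lemma}

\begin{proof}
Order $G$ as in Lemma~\ref{basic}. Call $x_{n-1}$ and $x_n$ the \emph{sinks}, and direct all edges forwards except the one joining the sinks. Every vertex can be reached from $x_1$ by a directed path. We discard the at most two pieces that contain $x_1$ or a sink.

Let $T$ be a remaining piece. All its vertices have in-degree $1$. So exactly one edge $u_Tr_T$ enters $T$, and $T$ is directed away from $r_T$. Let $R(T)$ be the set of non-sinks that cannot be reached from $x_1$ without using $r_T$, and let $U(T)=V(G)\setminus R(T)$. The only edge directed from $U(T)$ to $R(T)$ is $u_Tr_T$. Counting out-edges, $G[U(T)]$ has $2|U(T)|-3$ edges, so it is maximal $2$-degenerate.

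Every non-sink has degree at least $3$ in $G[U(T)]$. For $x_1$ this is clear. The vertex $u_T$ has degree at least $4$ in $G$ and loses only one edge. Every other non-sink keeps both out-neighbours and an in-neighbour. Hence some sink has degree $2$ in $G[U(T)]$, which means that all but one of its in-neighbours lie in $R(T)$.

Let $I(T)\subseteq U(T)$ consist of $u_T$ and all vertices with a directed path to $u_T$. Put $Z(T)=U(T)\setminus I(T)$. This set contains both sinks, and no edge is directed out of it. We claim that
\begin{equation}\label{two}
\text{exactly two vertices of $Z(T)$ have a neighbour in $I(T)$.}
\end{equation}
There are at least two by $2$-connectivity. For the upper bound we shrink $Z(T)$ inside $G[U(T)]$, starting with the two sinks marked. While an unmarked vertex of $Z(T)$ remains, let $w$ be the last one. Its out-neighbours are the two marked vertices. One of these has degree $2$, so its neighbours are $w$ and the other marked vertex. Delete it and mark $w$. The graph remains maximal $2$-degenerate, the marked vertices are adjacent, and the unmarked vertices keep all their edges. No deleted vertex has a neighbour in $I(T)$, and only two vertices of $Z(T)$ survive. This proves~\eqref{two}.

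Fix two in-neighbours of each sink. Every set $R(T)$ contains one of these at most four vertices, and we form the families accordingly. Consider a nonempty family, with associated vertex $b$. All the vertices $r_T$ of the family lie on every directed path from $x_1$ to $b$. List its members as $T_1,\dots,T_h$ in the order in which such a path meets them. Then $R(T_{i+1})\subseteq R(T_i)$ and $T_i\subseteq U(T_{i+1})$. Also $I(T_i)\subseteq I(T_{i+1})$ and $Z(T_i)\subseteq Z(T_{i+1})$.

It follows that the two vertices in~\eqref{two} are the same for $T_i$ and $T_{i+1}$. Every non-sink of $Z(T_{i+1})$ can be reached from one of them by a directed path, so $Z(T_{i+1})=Z(T_i)$. Consequently $T_i\subseteq I(T_{i+1})$. In other words, every vertex of $T_i$ has a directed path to $r_{T_{i+1}}$.

Each $T_i$ contains a directed path from $r_{T_i}$ with at least $\log_2(|T_i|+1)$ vertices. Join these paths in order into one directed path. It lies in $R(T_1)$, and we extend it until it first enters $U(T_1)$. A path to $u_{T_1}$ in the connected graph $G[U(T_1)]$, followed by the edge $u_{T_1}r_{T_1}$, completes the cycle.
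\end{proof}

\begin{proof}[Proof of Theorem~\ref{long}]
We may assume that $n\geq100$ and that $G$ is not a wheel. By Theorem~\ref{structure}(i), the pieces contain at least $n/3$ vertices in total. If some piece has at least $n/100$ vertices, apply Lemma~\ref{onepiece}. Otherwise, the pieces of one family in Lemma~\ref{manypieces} contain at least $(n/3-n/50)/4>5n/100$ vertices. The function $\log_2(t+1)/t$ is decreasing, so the corresponding cycle has length at least $5\log_2(n/100)\geq4\log_2n-O(1)$.
\end{proof}

\section{Concluding remarks}\label{s:end}

For fixed $k$, Theorems~\ref{even} and~\ref{diam} restrict any large degree $3$-critical graph with no cycle of length $2k$. It has diameter at most $2k-2$. It has at least three vertices of degree greater than $3$, and two of them have degree at least $n^{1/(2k)}$.

Theorem~\ref{structure} shows where the remaining difficulty lies. In general the leaves of the tree are coloured by the vertices of a maximal $2$-degenerate graph. Two disjoint paths in the tree must then be completed inside that graph, and this changes their total length in a way that the set $\Gamma$ does not control. The first open case is that of three colours.

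\begin{problem}
Let $k\geq2$. Does every sufficiently large degree $3$-critical graph with exactly three vertices of degree greater than $3$ contain a cycle of length $2k$?
\end{problem}

It would also be interesting to find the best base in place of $16$ in Theorem~\ref{even}. The graphs of Bollob\'as and Brightwell show that it is at least $\sqrt2$.

\end{document}
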